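\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\mod}{\mathrm{mod}\,}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\ca}{\mathcal{A}}
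\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathrm{L}}}

\begin{document}

\title[Calabi--Yau structures via supertraces]{Calabi--Yau structures on singularity categories of symmetric orders via supertraces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hanihara and Liu that the dg singularity category of a $d$-dimensional symmetric order with isolated singularities has a right $(d-1)$-Calabi--Yau structure. We use a dg model on which the ordinary supertrace is a strict trace with values in the Gorenstein base ring. This trace is a cyclic cocycle as it stands, and its residue is the required structure over the ground field. We also correct, with short proofs, their results on connecting morphisms and on left Calabi--Yau structures.
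\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many triangulated categories in representation theory and singularity theory are Calabi--Yau, that is, a power of the shift is a Serre functor. For a dg category over a field $k$, the corresponding notion is that of a right Calabi--Yau structure \cite{BravDyckerhoff19}, which requires the Serre pairing to come from a cyclic cocycle.

A basic example is the singularity category $\sg\La=\cd^b(\mod\La)/\per\La$ of \cite{Buchweitz21,Orlov04}, where $\La$ is a symmetric order with isolated singularities over a Gorenstein ring $R$ of dimension $d$. Auslander \cite{Auslander78} proved the duality which makes it $(d-1)$-Calabi--Yau. Murfet \cite{Murfet13} expressed the pairing by residues when $\La=R$, and Hanihara--Iyama \cite{HaniharaIyama22} lifted the duality to an isomorphism of dg bimodules. For matrix factorizations, Calabi--Yau structures were obtained by Dyckerhoff--Murfet \cite{DyckerhoffMurfet12} and Shklyarov \cite{Shklyarov17}; see also \cite{Gao24} for an approach through categorical residues. The general result is due to Hanihara and Liu, and the purpose of this article is to simplify its proof. The terminology is recalled in section~\ref{s:preliminaries}.

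\begin{thmx}[=Theorem~\ref{thm:main}; Theorem~B of \cite{HaniharaLiu25}] \label{thm:intro}
Let $\La$ be a symmetric order over a commutative Gorenstein $k$-algebra $R$ of Krull dimension $d$, where $k$ is any field. If $\Sing_R\La\subseteq\Max^k_dR$, then $\sg_{dg}\La$ has a right $(d-1)$-Calabi--Yau structure over $k$.
\end{thmx}

The argument in \cite{HaniharaLiu25} passes to flat resolutions over $R$, lifts the symmetrizing form of $\La$ to a cyclic class, and transports this class by Morita invariance and the localization theorem for cyclic homology. Most of the work goes into a general criterion, modelled on \cite{Amiot09,KellerLiu23}, for the connecting morphism to preserve non-degeneracy. A base change from $R$ to $k$ comes last.

We write down the cocycle over $R$ instead. Let $\ca$ be the dg category of projective resolutions and $\cF$ its ideal of morphisms with finitely many non-zero components. Put
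\[
\cc=\ca\oplus\eps\cF,\qquad |\eps|=-1,\quad \eps^2=0,\quad d\eps=1,\qquad \tau(a+\eps f)=\str(f),
\]
where $\str$ is the supertrace. Then $\cc$ is a model of $\sg_{dg}\La$. The functional $\tau$ kills boundaries and graded commutators, so it is a cyclic cocycle. It is non-degenerate because $\ca$ is the $R$-dual of $\cF$, the dual of a direct sum being a product. Taking its residue proves Theorem~\ref{thm:intro}. We need no flat resolutions, no invariance or localization theorem for cyclic homology, and no general criterion for non-degeneracy. Beyond textbook homological algebra, we use only Drinfeld's description of the dg quotient and two classical properties of Gorenstein rings, all stated in section~\ref{ss:sg}.

The ingredients have a history. The factor category of $\ca$ by $\cF$ goes back to Vogel \cite{Goichot92}, and Chen--Wang \cite{ChenWang23} showed that it is a model of $\sg_{dg}\La$. That a trace on an ideal yields an odd cocycle on the quotient is an idea of Tate \cite{Tate68} and Connes \cite{Connes85}, and Quillen \cite{Quillen89} studied extensions through the two-term dg algebra formed by an ideal and its algebra. Self-duality of a cone is the mechanism behind the results of \cite{HaniharaIyama22}. Local duality is used to pass from $R$ to $k$ in \cite{Murfet13,HaniharaIyama22,HaniharaLiu25}. What we add is the observation that on the cone $\cc$, both the duality over $R$ and its cyclic symmetry are given by one strict trace.

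The proof occupies section~\ref{s:main}. Section~\ref{s:complements}, on which it does not depend, concerns the other two theorems in the introduction of \cite{HaniharaLiu25}: the criterion mentioned above and the existence of a left Calabi--Yau structure on $\cd^b_{dg}(\mod\La)$. We show by examples that each needs an additional hypothesis, and we prove the corrected statements (Proposition~\ref{prop:connecting} and Theorem~\ref{thm:left}).

\section{Notation}

We fix a field $k$. We work with right modules and cochain complexes, and $\Si$ is the shift. A \emph{quasi-isomorphism of degree $n$} is a closed map of degree $n$ which is bijective in cohomology. Dg categories are small, and $uv$ stands for the composition $u\circ v$. The brutal truncations of a complex $Y$ are the subcomplex $\sigma_{\geq n}Y$ and the quotient $\sigma_{<n}Y=Y/\sigma_{\geq n}Y$. The injective envelope of an $R$-module $H$ is written $E(H)$.

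\section{Preliminaries} \label{s:preliminaries}

\subsection{Symmetric orders and singularity categories} \label{ss:sg}

Let $R$ be a commutative noetherian Gorenstein $k$-algebra of Krull dimension $d<\infty$. Let $R\to I$ be its minimal injective resolution and put $D_R=\Hom_R(?,I)$. We use the following two facts.
\begin{itemize}
\item[(G1)] The term $I^j$ is the direct sum of the $E(R/\fp)$ over the primes $\fp$ of height $j$ \cite{Bass63}. In particular, $I$ is concentrated in degrees $0,\dots,d$.
\item[(G2)] If all cohomology modules of a possibly unbounded complex $N$ are finitely generated, then so are those of $D_RN$, and $N\to D_RD_RN$ is a quasi-isomorphism \cite[Proposition~V.2.1]{Hartshorne66}.
\end{itemize}
The set $\Max^k_dR$ consists of the maximal ideals $\fm$ of height $d$ with $\dim_kR/\fm<\infty$.

A \emph{symmetric $R$-order} is a module-finite $R$-algebra $\La$ which is isomorphic to $\RHom_R(\La,R)$ in the derived category of bimodules. Thus $\Ext^i_R(\La,R)=0$ for $i>0$, and there is an $R$-linear form $t\colon\La\to R$ with $t(ab)=t(ba)$ such that $a\mapsto t(a\,?)$ is a bijection $\La\to\Hom_R(\La,R)$. The set $\Sing_R\La$ consists of the primes $\fp$ for which $\La_\fp$ has infinite global dimension.

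Let $\ca=\cd^b_{dg}(\mod\La)$ be the dg category of right bounded complexes of finitely generated projective $\La$-modules with bounded cohomology, and $\cb$ its full subcategory of bounded complexes. The dg $k$-category $\sg_{dg}\La$ is the dg quotient of $\ca$ by $\cb$. It is obtained by freely adjoining, for each $P\in\cb$, an endomorphism $h_P$ of degree $-1$ with $dh_P=\id_P$. By \cite[Theorem~3.4]{Drinfeld04}, we have canonically
\[
H^p\bigl((\sg_{dg}\La)(X,Y)\bigr)=\Hom_{\sg\La}(X,\Si^pY).
\]

\subsection{Right Calabi--Yau structures} \label{ss:CY}

Let $\cc$ be a dg category over a commutative ring $S$. For $n\geq0$, put
\[
C_n=\bigoplus_{X_0,\dots,X_n}\cc(X_1,X_0)\ten_S\cc(X_2,X_1)\ten_S\dots\ten_S\cc(X_0,X_n).
\]
The tensor products are not derived. We write $\CC(\cc/S)$ for the sum total complex of the usual cyclic bicomplex \cite{Loday98}. This bicomplex has $C_n$ in row $n$ of each column $m\geq0$. Its vertical maps are alternately $b$ and $-b'$, and its horizontal maps are alternately $\id-\lambda$ and $\id+\lambda+\dots+\lambda^n$, where $\lambda$ is the signed cyclic permutation. Column $0$ is the Hochschild complex. We call its subcomplex $C_0=\bigoplus_X\cc(X,X)$ the \emph{corner}. Three properties follow directly from the definition.
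\begin{itemize}
\item[(C1)] A homogeneous linear form on the corner which kills boundaries and graded commutators extends by zero to a cocycle on $\CC(\cc/S)$. Indeed, the only maps into the corner are its own differential, the map $b\colon C_1\to C_0$, whose image is spanned by the graded commutators, and $\id-\lambda$, which vanishes on $C_0$.
\item[(C2)] Let $\fp$ be a prime of $S$. If each $\id_X$ is a boundary in $\cc(X,X)_\fp$, then all $\cc(X,Y)_\fp$ and $\CC(\cc/S)_\fp$ are acyclic. Indeed, the complexes $\cc(X,Y)_\fp$ are then contractible, hence so are the $(C_n)_\fp$. The exhaustive increasing filtration of $\CC(\cc/S)_\fp$ by $m+n\geq 0$ has sums of shifts of these as its subquotients.
\item[(C3)] If $S$ is a $k$-algebra, the projection $\pi\colon\CC(\cc/k)\to\CC(\cc/S)$ is a morphism of complexes which is the identity on the corner.
\end{itemize}

For a complex $L$, a cochain $\varphi\in\Hom_S(\CC(\cc/S),L)$ and objects $X$, $Y$, define
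\[
\varphi^\flat\colon\cc(X,Y)\longrightarrow\Hom_S(\cc(Y,X),L),\qquad\varphi^\flat(u)(v)=\varphi(uv),
\]
where $uv$ is placed in the corner. Since composition is a morphism of complexes, so is $\varphi\mapsto\varphi^\flat$. In particular, cohomologous cocycles give homotopic closed maps.

A \emph{right $n$-Calabi--Yau structure} on a dg $k$-category $\cc$ is the class of a cocycle $x\in\Hom_k(\CC(\cc/k),k)$ of degree $-n$ such that $x^\flat$ is a quasi-isomorphism of degree $-n$ for all $X$ and $Y$. This agrees with the definition in \cite{BravDyckerhoff19,HaniharaLiu25}. There one restricts $x$ to the Hochschild complex and asks that the adjoint morphism from the bar resolution of $\cc$ to $\Si^{-n}\Hom_k(\cc,k)$ be a quasi-isomorphism. For each pair of objects, its composition with the section $u\mapsto u\ten\id$ of the augmentation is $x^\flat$, and this section is a quasi-isomorphism. Clearly, right Calabi--Yau structures pull back along quasi-equivalences.

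\section{Right Calabi--Yau structures as residues of supertraces} \label{s:main}

Throughout this section, $R$, $I$, $\La$, $t$, $\ca$ and $\cb$ are as in section~\ref{ss:sg}.

\subsection{A dg model of the singularity category}

Let $\cF(X,Y)\subseteq\ca(X,Y)$ be spanned by the homogeneous morphisms with finitely many non-zero components. These subcomplexes form a dg ideal of $\ca$. Let $R[\eps]=R\oplus R\eps$ be the dg algebra with $|\eps|=-1$, $\eps^2=0$ and $d\eps=1$. Since $\cF$ is a dg ideal,
\[
\cc=\ca\oplus\eps\cF
\]
is a dg $R$-subcategory of $R[\eps]\ten_R\ca$. Explicitly, it has the objects of $\ca$, and
\[
d(a+\eps f)=da+f-\eps\,df,\qquad(a+\eps f)(a'+\eps f')=aa'+\eps\bigl(fa'+(-1)^{|a|}af'\bigr).
\]
Part~a) of the next lemma is essentially Proposition~4.1 of \cite{ChenWang23}. We include the argument.

\begin{lemma} \label{lem:model} \mbox{}
\begin{itemize}
\item[a)] The dg functor $\sg_{dg}\La\to\cc$ which is the identity on $\ca$ and sends $h_P$ to $\eps\id_P$ is a quasi-equivalence.
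\item[b)] If $\fp\notin\Sing_R\La$, then $\id_X$ is a boundary in $\cc(X,X)_\fp$ for each object $X$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $\cv$ be the factor category with $\cv(X,Y)=\ca(X,Y)/\cF(X,Y)$. The projection $\cc\to\cv$ has contractible kernel $\cF\oplus\eps\cF$, so it suffices to treat the composition $\sg_{dg}\La\to\cv$. As $Y$ is right bounded, $\cF(X,Y)$ is the union of the $\ca(X,\sigma_{\geq n}Y)$. Hence
\[
H^p\cv(X,Y)=\varinjlim_{n\to-\infty}H^p\ca(X,\sigma_{<n}Y).
\]
Let $q_n\colon Y\to\sigma_{<n}Y$ be the projection. Any morphism from a bounded complex to $Y$ or to $\sigma_{<n}Y$ becomes zero in $\sigma_{<m}Y$ for $m\ll0$. By the calculus of fractions, $g\mapsto q_n^{-1}g$ is therefore a bijection from this colimit to $\Hom_{\sg\La}(X,\Si^pY)$. In $\cv$, the inverse of $q_n$ is the graded inclusion of $\sigma_{<n}Y$ into $Y$. So our dg functor sends $q_n^{-1}g$ back to the class of $g$, and is bijective in cohomology.

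b) For $n\ll0$, the complex $\sigma_{<n}X$ is a shifted projective resolution of a finitely generated module $M$. Since $\La_\fp$ has finite global dimension, we can decrease $n$ so that $M_\fp$ is projective. Choose an exact sequence $0\to K\to P\to M\to0$ with $P$ finitely generated projective. As $\Ext^1_\La(M,K)_\fp=0$, its class is killed by some $s\in R\setminus\fp$. Then $s\id_M$ factors through $P$. In $\sg\La$, the object $X$ is isomorphic to a shift of $M$, so $s\id_X=0$ there. By part~a), $s\id_X$ is a boundary in $\cc(X,X)$.
\end{proof}

\subsection{The trace over $R$}

For a finitely generated projective $\La$-module $P$, define
\[
\tr\colon\Hom_\La(P,P)=P\ten_\La\Hom_\La(P,\La)\longrightarrow R,\qquad p\ten\xi\longmapsto t(\xi(p)).
\]
For two such modules $P$ and $Q$, we have $\tr(fg)=\tr(gf)$ for $f\colon P\to Q$ and $g\colon Q\to P$, and $f\mapsto\tr(f\,?)$ is a bijection
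\begin{equation} \label{eq:projectives}
\Hom_\La(P,Q)\longrightarrow\Hom_R(\Hom_\La(Q,P),R).
\end{equation}
By additivity, both claims reduce to $P=Q=\La$, where they are the defining properties of $t$.

For $f\in\cF(X,X)$ of degree $0$ with components $f^i\colon X^i\to X^i$, let $\str(f)$ be the finite sum $\sum_i(-1)^i\tr(f^i)$. Put $\str=0$ in the other degrees. Then
\begin{equation} \label{eq:symmetry}
\str(af)=(-1)^{|a||f|}\str(fa)\qquad\text{for }a\in\ca(X,Y),\ f\in\cF(Y,X).
\end{equation}
Taking for $a$ the differential of $X=Y$, we find $\str(df)=0$. Now define a linear form of degree $1$ by
\[
\tau\colon\cc(X,X)\longrightarrow R,\qquad\tau(a+\eps f)=\str(f).
\]
It kills boundaries because $\str$ does. It kills graded commutators because it vanishes on $\ca$, we have $\eps^2=0$, and (\ref{eq:symmetry}) gives
\[
\tau(a\cdot\eps f)=(-1)^{|a|}\str(af)=(-1)^{|a||\eps f|}\tau(\eps f\cdot a).
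\]
Using (C1) and the map $R\to I$, we regard $\tau$ as a cocycle of degree $1$ in $D_R\CC(\cc/R)$.

\begin{proposition} \label{prop:duality}
For all objects $X$ and $Y$, the cohomology modules of $\cc(X,Y)$ are finitely generated over $R$, and $\tau^\flat\colon\cc(X,Y)\to D_R\cc(Y,X)$ is a quasi-isomorphism of degree $1$.
\end{proposition}

\begin{proof}
We have
\[
\ca(X,Y)^n=\prod_i\Hom_\La(X^i,Y^{i+n}),\qquad\cF(Y,X)^{-n}=\bigoplus_i\Hom_\La(Y^{i+n},X^i).
\]
So by (\ref{eq:projectives}), the map $a\mapsto\str(a\,?)$ is an isomorphism of complexes from $\ca(X,Y)$ to $\Hom_R(\cF(Y,X),R)$. The functors $\Ext^j_R(?,R)$, $j>0$, vanish on $\La$ and hence on the terms of $N=\cF(Y,X)$. Thus
\[
0\to\Hom_R(N,R)\to\Hom_R(N,I^0)\to\dots\to\Hom_R(N,I^d)\to0
\]
is a finite exact sequence of complexes, and we obtain a quasi-isomorphism
\[
\alpha\colon\ca(X,Y)\longrightarrow D_R\cF(Y,X),\qquad a\longmapsto\str(a\,?).
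\]

For $Y=\La$, this says that $X^*=\Hom_\La(X,\La)$ is quasi-isomorphic to $D_RX$, so its cohomology is bounded and finitely generated. Now $\cF(X,Y)=Y\ten_\La X^*$, and $Y$ is a right bounded complex of finitely generated projectives. Hence, in $\cd(R)$, the complex $\cF(X,Y)$ is a finite iterated extension of shifts of the complexes $Y\ten_\La H^j(X^*)$, whose terms are finitely generated. Its cohomology modules are therefore finitely generated. The same follows for $\ca(X,Y)$ by $\alpha$ and (G2), and then for $\cc(X,Y)$ by the exact sequence
\[
0\longrightarrow\ca(X,Y)\longrightarrow\cc(X,Y)\longrightarrow\Si\cF(X,Y)\longrightarrow0.
\]
By (G2), the composition
\[
\beta\colon\cF(X,Y)\longrightarrow D_RD_R\cF(X,Y)\xrightarrow{D_R\alpha}D_R\ca(Y,X)
\]
is a quasi-isomorphism. By (\ref{eq:symmetry}), it sends $f$ to $\str(f\,?)$.

Since $\tau$ vanishes on $\ca$, the map $\tau^\flat$ takes the last exact sequence to the exact sequence
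\[
0\longrightarrow D_R\Si\cF(Y,X)\longrightarrow D_R\cc(Y,X)\longrightarrow D_R\ca(Y,X)\longrightarrow0.
\]
We have $\tau(a\cdot\eps f)=(-1)^{|a|}\str(af)$ and $\tau(\eps f\cdot a)=\str(fa)$. So, up to shift and sign, $\tau^\flat$ induces $\alpha$ on the subcomplexes and $\beta$ on the quotients. The Five Lemma concludes the proof.
\end{proof}

\subsection{The right Calabi--Yau structure on $\sg_{dg}\La$}

Put $Z=\Max^k_dR$ and $E=\bigoplus_{\fm\in Z}E(R/\fm)$. By (G1), the module $E$ is a summand of the last term $I^d$, so $\Si^{-d}E$ is a subcomplex of $I$. As a residue map, we choose any $k$-linear form $\rho\colon E\to k$ which is non-zero on the socle of each $E(R/\fm)$. The following lemma is a form of local duality.

\begin{lemma} \label{lem:residue}
Let $N$ be a complex of $R$-modules such that $N_\fp$ is acyclic for all primes $\fp\notin Z$.
\begin{itemize}
\item[a)] The inclusion $\Hom_R(N,\Si^{-d}E)\to D_RN$ is a quasi-isomorphism.
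\item[b)] If the cohomology modules of $N$ are finitely generated, then the map $\rho_*\colon\Hom_R(N,E)\to\Hom_k(N,k)$ is a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
a) The cokernel is $\Hom_R(N,I')$, where $I'=I/\Si^{-d}E$. Each term $I'^j$ is a direct sum of modules $E(R/\fp)$ with $\fp\notin Z$. As $E(R/\fp)$ is an $R_\fp$-module, it receives no non-zero map from $H^iN$. Hence $\Hom_R(H^iN,I'^j)=0$ for all $i$. Since $I'^j$ is injective, $\Hom_R(N,I'^j)$ is acyclic. Since $I'$ is bounded, so is $\Hom_R(N,I')$ acyclic.

b) Both functors are exact, and each $H^iN$ has a finite filtration with subquotients $R/\fm$, $\fm\in Z$. So we may assume $N=R/\fm$. The image of a non-zero map $R/\fm\to E$ is the socle of $E(R/\fm)$, so $\rho_*$ is injective. Its source and target both have the finite dimension $\dim_kR/\fm$.
\end{proof}

\begin{theorem} \label{thm:main}
If $\Sing_R\La\subseteq\Max^k_dR$, then $\sg_{dg}\La$ has a right $(d-1)$-Calabi--Yau structure over $k$.
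\end{theorem}

\begin{proof}
By part~a) of Lemma~\ref{lem:model}, it is enough to construct one on $\cc$. By part~b) of that lemma and (C2), the complexes $\CC(\cc/R)$ and $\cc(Y,X)$ are acyclic at all primes outside $Z$. By part~a) of Lemma~\ref{lem:residue}, the cocycle $\tau\in D_R\CC(\cc/R)$ is therefore cohomologous to a cocycle $\theta$ of degree $1$ with values in $\Si^{-d}E$. View $\rho$ as a closed map $\Si^{-d}E\to k$ of degree $-d$. With $\pi$ as in (C3), put
\[
x=\rho\circ\theta\circ\pi\colon\CC(\cc/k)\longrightarrow k.
\]
This is a cocycle of degree $1-d$, and $x^\flat$ is the composition
\[
\cc(X,Y)\xrightarrow{\ \theta^\flat\ }\Hom_R(\cc(Y,X),\Si^{-d}E)\xrightarrow{\ \rho_*\ }\Hom_k(\cc(Y,X),k).
\]
The composition of $\theta^\flat$ with the inclusion into $D_R\cc(Y,X)$ is homotopic to $\tau^\flat$. So $\theta^\flat$ is bijective in cohomology, by Proposition~\ref{prop:duality} and part~a) of Lemma~\ref{lem:residue}. So is $\rho_*$, by the finiteness in Proposition~\ref{prop:duality} and part~b) of Lemma~\ref{lem:residue}. Hence the class of $x$ is a right $(d-1)$-Calabi--Yau structure.
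\end{proof}

\begin{remarks} \mbox{}
\begin{itemize}
\item[a)] The hypothesis on $\Sing_R\La$ served only to apply (C2). For an arbitrary symmetric order, the same proof gives a right $(d-1)$-Calabi--Yau structure on the full dg subcategory of $\sg_{dg}\La$ formed by the $X$ such that $X_\fp$ is perfect over $\La_\fp$ for all $\fp\notin Z$.
\item[b)] The complex $\cF(X,Y)=Y\ten_\La X^*$ computes $(\ca\lten_\cb\ca)(X,Y)$, and $\tau^\flat$ is a morphism of bimodules which extends $\alpha$. By the description at the beginning of section~\ref{ss:connecting}, it is, up to sign, the image of $t$ under the connecting morphism. Thus $\tau$ lifts the same bimodule isomorphism over $R$ as the class considered in \cite{HaniharaLiu25}.
\end{itemize}
\end{remarks}

\section{Connecting morphisms and left Calabi--Yau structures} \label{s:complements}

We turn to Theorems~A and~D of \cite{HaniharaLiu25}, as stated in the version of December 2025.

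\subsection{Connecting morphisms and non-degeneracy} \label{ss:connecting}

Here $R$ is any commutative ring, taken as the ground ring, and $D=\RHom_R(?,R)$. We call $N$ \emph{reflexive} if $N\to DDN$ is invertible. Let $\cb\to\ca\to\cc$ be any exact sequence of flat dg $R$-categories, with $\cb$ viewed as a full subcategory of $\ca$. Let $\nu$ be a dg autoequivalence of $\ca$ which restricts to one of $\cb$. Put $M=\ca(\nu?,-)$ and $J=\ca\lten_\cb\ca$. The $\cc$-bimodule induced by $M$ is $M^\cc=\cc(\nu?,-)$.

Applying $D(M\lten_{\ca^e}?)$ to the triangle $J\to\ca\to\cc\to\Si J$ gives the connecting morphism
\[
\delta\colon H^0(D\HH(\cb,M))\longrightarrow H^1(D\HH(\cc,M^\cc)).
\]
By adjunction, a class $x$ in its source is a morphism $\alpha\colon M\to DJ$ in $\cd(\ca^e)$. By naturality of the adjunction, $\delta(x)$ is the morphism $\gamma\colon M^\cc\to\Si D\cc$ through which the composition $M\to DJ\to\Si D\cc$ uniquely factors. This description is part~a) of Theorem~A of \cite{HaniharaLiu25}.

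The class $x$ is non-degenerate if the restriction of $\alpha$ to $\cb^e$ is invertible, and $\delta(x)$ is non-degenerate if $\gamma$ is invertible. Part~b) of that theorem asserts that $\delta$ preserves non-degeneracy under the following hypothesis.
\begin{itemize}
\item[(H)] The bimodule $\ca$ is reflexive and $\ca\to\RHom_\cb(\ca,\ca)$ is invertible.
\end{itemize}
This fails in general, because $D$ need not detect isomorphisms.

\begin{example}
Let $R=k[[z]]$ with fraction field $K$. Let $\ca$ consist of the bounded complexes of finitely generated free $R$-modules and $\cb$ of those with torsion cohomology. Let $\cc=\ca\ten_RK$ and $M=\ca$. Then $\ca$ is reflexive, and the supertrace is a non-degenerate class on $\cb$. Restriction to $\cb$ identifies with local cohomology, which sends $R$ to $\Si^{-1}(K/R)$. Since $R$ is complete, we have $\RHom_R(K/R,K/R)=R$, so (H) holds. But completeness also gives $\RHom_R(K,R)=0$. Hence $D\cc=0$ while $\cc\neq0$, and no class on $\cc$ is non-degenerate.
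\end{example}

\begin{proposition} \label{prop:connecting}
Assume \textup{(H)} and let $x$ be non-degenerate. Then $\delta(x)$ is non-degenerate if and only if $J$ is reflexive. This always holds if $R$ is a field.
\end{proposition}

\begin{proof}
We first show that all components $\alpha_{X,Y}\colon\ca(\nu X,Y)\to D(J(Y,X))$ are invertible. Fix $Y$ and view the source and target as dg modules $N$ in the variable $X$. For both, the canonical morphism $N(X)\to\RHom_\cb(\ca(?,X),N)$ is invertible. For the source, which is representable, this follows from (H), and for the target it follows by adjunction. Hence
\begin{itemize}
\item[$(*)$] if $\alpha_{B,Y}$ is invertible for all $B\in\cb$, then $\alpha_{X,Y}$ is invertible for all $X\in\ca$.
\end{itemize}
In particular, $\alpha_{X,B}$ is invertible for $X\in\ca$ and $B\in\cb$. Let $\ell\colon J(\nu X,X)\to R$ be the image of $\id_{\nu X}$ under $\alpha_{X,\nu X}$. Apply the Yoneda lemma to the representable modules $M(X,-)$ and $M(?,\nu X)\simeq\ca(?,X)$. It shows that $\alpha_{X,B}$ and $\alpha_{B,\nu X}$ are the two adjoints of the pairing
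\[
\ca(B,X)\lten_R\ca(\nu X,B)\longrightarrow J(\nu X,X)\xrightarrow{\ \ell\ }R.
\]
As $\ca$ is reflexive, $\alpha_{B,\nu X}$ is invertible too. Since $\nu$ is an equivalence, $(*)$ shows that $\alpha$ is invertible. If $R$ is a field, then $DJ\simeq M$ has finite-dimensional cohomology in each degree, so $J$ is reflexive.

As $\alpha$ is invertible, the fibre of $M\to\Si D\cc$ is $D\ca$. The fibre of $M\to M^\cc$ is $J(\nu?,-)$. Hence the fibre $G$ of $\gamma$ is the cone of a morphism $J(\nu?,-)\to D\ca$. If $G=0$, then $J$ is reflexive because $D\ca$ is. Conversely, let $J$ be reflexive. Dualizing $\alpha$ gives $D(\ca(\nu Y,?))\simeq J(?,Y)$. So for each fixed second argument, $D\ca$ and $J(\nu?,-)$ lie in the localizing subcategory of $\cd(\ca)$ generated by $\cb$, and hence so does $G$. But $G$ is acyclic on $\cb$, as $M^\cc$ and $D\cc$ are. It is thus also right orthogonal to this subcategory, and $G=0$.
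\end{proof}

\subsection{Left Calabi--Yau structures on bounded derived categories}

The ground ring is again $k$, and $\ca^\vee=\RHom_{\ca^e}(\ca,\ca^e)$. If $\ca$ is smooth, that is, $\ca\in\per\ca^e$, then $\HH_p(\ca)=\Hom_{\cd(\ca^e)}(\Si^p\ca^\vee,\ca)$. A \emph{left $d$-Calabi--Yau structure} is a negative cyclic class whose image in $\HH_d(\ca)$ is an isomorphism. Theorem~D of \cite{HaniharaLiu25} asserts that $\cd^b_{dg}(\mod\La)$ has one whenever $k$ is perfect and $\La$ is a symmetric order over a finitely generated Gorenstein $k$-algebra $R$ of dimension $d$. A condition on the canonical module of $R$ is missing.

\begin{example}
Remove a non-Weierstrass point from a smooth projective complex curve of genus $2$, and let $\La=R$ be the coordinate ring of the resulting affine curve. Then $\Omega^1_R$ is not free. We have $\cd^b(\mod R)=\per R$ and $\Si R^\vee\simeq\Hom_R(\Omega^1_R,R)\not\simeq R$. So there is no left $1$-Calabi--Yau structure.
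\end{example}

If $R$ is equidimensional with trivial canonical module, then $\RHom_S(R,S)\simeq R$ for a Noether normalization $S$, and each symmetric $R$-order is a symmetric $S$-order. The next theorem covers this case, which for $\La=R$ is due to Brav--Dyckerhoff \cite[Proposition~5.12]{BravDyckerhoff19}. The restriction and lifting steps below are those of \cite{HaniharaLiu25}, where the former is credited to Hanihara and Keller. We replace the Koszul duality and base change used there by a computation familiar from the theory of rigid dualizing complexes \cite{VandenBergh97}.

\begin{theorem} \label{thm:left}
Let $k$ be perfect and $\La$ a symmetric order over $S=k[x_1,\dots,x_d]$. Then $\ca=\cd^b_{dg}(\mod\La)$ has a left $d$-Calabi--Yau structure over $k$.
\end{theorem}

\begin{proof}
As $S$ is regular and $\Ext^{>0}_S(\La,S)=0$, the $S$-module $\La$ is projective. So $\La^e$ is a symmetric $S^e$-order, with form $t\ten t$. The Koszul complex gives $\RHom_{S^e}(S,S^e)\simeq\Si^{-d}S$. By adjunction, we obtain isomorphisms
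\[
\La^\vee\simeq\RHom_{S^e}(\La,S^e)\simeq\Si^{-d}\Hom_S(\La,S)\simeq\Si^{-d}\La,
\]
which respect the bimodule structures by naturality.

The restriction functor $r\colon\cd(\ca^e)\to\cd(\La^e)$ sends the representable bimodule $\ca(?,Y)\ten_k\ca(X,-)$ to $Y\ten_kX^*$, where $X^*=\Hom_\La(X,\La)\simeq D_SX$. By (G2), the functor $X\mapsto X^*$ is a duality between $\cd^b(\mod\La)$ and $\cd^b(\mod\La^{op})$. The K\"unneth formula for bounded complexes of finitely generated modules therefore gives
\[
\RHom_{\La^e}(Y\ten_kX^*,Y'\ten_kX'^*)\simeq\ca(Y,Y')\ten_k\ca(X',X).
\]
Thus $r$ is fully faithful on $\per\ca^e$. By \cite[Theorem~5.1]{ElaginLuntsSchnuerer20}, the dg bounded derived category of an algebra which is finite over a finitely generated center over a perfect field is smooth. So $\ca$ and $\ca^\vee$ lie in $\per\ca^e$. We have $r\ca=\La$ and, by full faithfulness,
\[
r(\ca^\vee)=\RHom_{\ca^e}(\ca,\ca(?,\La)\ten_k\ca(\La,-))\simeq\La^\vee.
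\]
Hence $\HH_p(\ca)\simeq\Ext^{d-p}_{\La^e}(\La,\La)$. The identity of $\La$ corresponds to an isomorphism $\Si^d\ca^\vee\to\ca$. The successive obstructions to extending a Hochschild cycle representing it to a negative cyclic cycle lie in $\HH_{d+1}(\ca),\HH_{d+3}(\ca),\dots$, and these groups vanish.
\end{proof}

\end{document}
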